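\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs,url}

\title{Polymorphisms and Finite Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\CC}{\mathscr C}
\newcommand{\To}{\rightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
The Ramsey expansion conjecture and Thomas' conjecture on reducts have recently been refuted by homogeneous structures in finite relational languages which carry unexpected parity invariants. Since Ramsey expansions underlie the main approach to the dichotomy conjecture for infinite-domain constraint satisfaction, one would like to know whether such invariants can occur on the tractable side of that conjecture.

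We show that linear algebra is well behaved on the whole of that side. If $\Gamma$ is a first-order reduct of a homogeneous structure in a finite relational language, then $\Gamma$ primitively positively constructs the triangle, or else all permutation modules of its model-complete core are noetherian over every commutative noetherian ring and have finite length over every field. No Ramsey property and no finite boundedness are assumed.

In the second case there are, for each arity and each finite field, only finitely many inequivalent invariant systems of linear equations over the core, and a single $\omega$-categorical expansion defines solutions to all the solvable ones. This is the linear case of the Ramsey expansion conjecture for such cores.
\end{abstract}

\maketitle

\section{Introduction}
The main result of this article is a chain condition for representations of automorphism groups, and it is derived from polymorphisms. We first explain the problem in constraint satisfaction which leads to it; the general statement follows in Section~\ref{sect:basis}.

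\subsection{The complexity-theoretic perspective}
Bodirsky and Pinsker~\cite{TopoBirk} showed that the complexity of the constraint satisfaction problem $\Csp(\Gamma)$ of an $\omega$-categorical structure $\Gamma$ is determined by its topological polymorphism clone, and that a continuous homomorphism from this clone to the projections makes the problem NP-hard. Their dichotomy conjecture says that a slight extension of this criterion accounts for all hardness in a large class of structures.

Call a countable structure \emph{finitely homogeneous} iff it is homogeneous in a finite relational language. A structure $\Gamma$ \emph{pp-constructs} $\Theta$ iff $\Theta$ is homomorphically equivalent to a structure with a primitive positive interpretation in $\Gamma$. If $\Gamma$ has finite signature and pp-constructs the triangle $K_3$, then $\Csp(\Gamma)$ is NP-hard. The conjecture asserts that $\Csp(\Gamma)$ is in P otherwise, provided that $\Gamma$ is a first-order reduct of a finitely bounded homogeneous structure~\cite{BPP,BOP,BKOPP}. In studying it one replaces $\Gamma$ by its \emph{model-complete core}. This is the unique homomorphically equivalent $\omega$-categorical structure in which every endomorphism agrees with an automorphism on any given finite set~\cite{Cores}.

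The conjecture is open. Most of its known cases were proved with the help of Ramsey expansions, which were conjectured to exist for all finitely homogeneous structures (see~\cite{BPT}). Bodirsky, Hubi\v cka and Kone\v cn\'y~\cite{BHK} have now found a counterexample, built from two trees which share their levels. Carnevale, Feller, Karl and Pinsker~\cite{CFKP} modified it to refute Thomas' conjecture. In their structure, the sums of a $\{0,1\}$-valued function over certain finite ``blocks'' can be prescribed modulo $2$ independently for infinitely many sizes of blocks. This gives continuum many incompatible invariant systems of linear equations, and from these come both the reducts and the failure of the Ramsey property.

Such examples would matter a great deal for the dichotomy conjecture if they could occur among the templates for which it predicts an algorithm. We prove that they cannot. For a ring $R$ and a structure $\Delta$, let $R[\Delta^n]$ be the free $R$-module with basis $\Delta^n$. Its \emph{submodules} are the $R$-submodules invariant under $\Aut(\Delta)$.

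\begin{theorem}\label{thm:main}
Let $\Gamma$ be a first-order reduct of a finitely homogeneous structure, and let $\Delta$ be its model-complete core. Then at least one of the following holds.
\begin{itemize}
\item $\Gamma$ pp-constructs $K_3$.
\item For all $n\geq1$ and all commutative noetherian rings $R$, the submodules of $R[\Delta^n]$ satisfy the ascending chain condition. If $R$ is a field, then $R[\Delta^n]$ has finite length.
\end{itemize}
\end{theorem}

Let $F$ be a finite field. An \emph{invariant linear system} on $\Delta^n$ is a set of equations
\[
\lambda_1\varphi(x_1)+\dots+\lambda_t\varphi(x_t)=\mu\qquad(\lambda_i,\mu\in F,\ x_i\in\Delta^n)
\]
for an unknown function $\varphi\colon\Delta^n\To F$ which is closed under $\Aut(\Delta)$. The length $t$ of the equations need not be bounded.

\begin{corollary}\label{cor:linear}
Let $\Gamma,\Delta$ be as in Theorem~\ref{thm:main}, and assume that $\Gamma$ does not pp-construct $K_3$. Fix $n\geq 1$ and a finite field $F$.
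\begin{enumerate}
\item The invariant linear systems on $\Delta^n$ have only finitely many different solution sets, and each system is equivalent to finitely many orbits of its equations.
\item There is an $\omega$-categorical expansion of $\Delta$ in which every solvable invariant linear system on $\Delta^n$ has a definable solution.
\end{enumerate}
\end{corollary}

By~\cite{KPT}, an $\omega$-categorical Ramsey expansion defines a member of every non-empty closed invariant set of finite colourings of $\Delta^n$. Item~(2) is the case of sets given by linear equations, and it is exactly this case which fails in~\cite{CFKP}. We do not obtain full Ramsey expansions, and we do not settle the dichotomy conjecture.

\subsection{A basis theorem}\label{sect:basis}
The core $\Delta$ in Theorem~\ref{thm:main} is not assumed to be finitely homogeneous itself. It does inherit the following property (Lemma~\ref{lem:core}).

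\begin{definition}
A structure $\Delta$ has \emph{bounded arity} iff there are $k\geq1$ and a map $\chi$ from $\Delta^k$ to a finite set such that two tuples $a,b$ of the same length lie in the same orbit of $\Aut(\Delta)$ whenever $\chi(a_{i_1},\dots,a_{i_k})=\chi(b_{i_1},\dots,b_{i_k})$ for all indices $i_1,\dots,i_k$. The map $\chi$ need not be invariant.
\end{definition}

An action of a topological group on a set or a module is \emph{smooth} iff all stabilizers are open.

\begin{theorem}\label{thm:basis}
Let $\Delta$ be an $\omega$-categorical model-complete core of bounded arity which does not pp-construct $K_3$. Let $U$ be an open subgroup of $\Aut(\Delta)$, and let $R$ be a commutative noetherian ring. Then every finitely generated smooth $RU$-module is noetherian. If $R$ is a field, then it has finite length.
\end{theorem}

Polymorphisms enter the proof through a single statement, Theorem~\ref{thm:support}. Informally, it says that a vector with an infinite orbit cannot be split into summands none of which knows anything about it: there is one non-algebraic imaginary element which, in every decomposition, is algebraic over some summand. We prove this by applying polymorphisms to the summands. If the statement fails, then the pseudovariety of $\Pol(\Delta)$ contains, over parameters, an infinite algebra whose operations are polynomials of bounded degree. Bounded arity forces these polynomials to have few important variables, and this yields a pp-construction of $K_3$.

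\subsection{Related Work}
Chain conditions for permutation modules of $\omega$-categorical structures go back to Camina and Evans~\cite{CE} and to the work of Ahlbrandt and Ziegler on finite covers~\cite{AZ}. Boja\'nczyk, Klin and Moerman~\cite{BKM} proved finite length for $(\mathbb N;=)$ and $(\mathbb Q;<)$ and used it to decide equivalence of weighted register automata. More recently, Yang, Boja\'nczyk and Klin~\cite{YBK} treated the random graph and related structures, and Evans~\cite{Evans} studied permutation modules of Ramsey structures. To our knowledge, no connection with polymorphisms has been made before.

Results which cover the entire tractable side of the dichotomy conjecture include the existence of pseudo-Siggers polymorphisms~\cite{BartoPinsker} and the equivalence of different formulations of the conjecture~\cite{BKOPP}. A general dichotomy at a lower level of complexity is proved in~\cite{DW}.

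Several of our tools are borrowed. The first step in the proof of Proposition~\ref{prop:degree} is a commutator argument, in the spirit of supernilpotence~\cite{AM}. Its last step is modelled on Macpherson's Ramsey-theoretic proof that finitely homogeneous structures interpret no infinite group~\cite{Macpherson}. The use of finite resolutions in Section~\ref{sect:modules} follows standard homological algebra~\cite{Brown}, adjusted to the fact that permutation modules need not be projective.

\subsection{Outline of the paper}
Section~\ref{sect:differences} contains the part of the proof which uses polymorphisms. In Section~\ref{sect:modules} we derive Theorem~\ref{thm:basis} from it. Theorem~\ref{thm:main} and Corollary~\ref{cor:linear} are proved in Section~\ref{sect:csp}. Examples follow in Section~\ref{sect:examples}, and open problems in Section~\ref{sect:discussion}.

\subsection{Further conventions}
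Structures are relational and at most countable, and finite structures count as $\omega$-categorical. We write $G_a$ for the stabilizer of an element or tuple $a$ in a group $G$. For a tuple $c$, the clone $\Pol(\Delta,c)$ consists of the polymorphisms $f$ with $f(c,\dots,c)=c$.

If $G$ is the automorphism group of an $\omega$-categorical structure and $V,W$ are open subgroups, then there are finitely many double cosets $VgW$. We use the following consequences without comment. An open subgroup has finitely many supergroups. An open normal subgroup of an open subgroup has finite index in it. If an open subgroup $U$ acts smoothly on $X$ with finitely many orbits, then every open subgroup of $U$ has finitely many orbits on every finite power of $X$.

We also use Neumann's lemma (see~\cite{Hodges}): if a group acts with only infinite orbits and $A,B$ are finite sets, then $gA\cap B=\emptyset$ for some group element $g$.

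\section{Pseudovarieties and Difference Operators}\label{sect:differences}

In this section and the next, $\Delta$ is as in Theorem~\ref{thm:basis}, $G:=\Aut(\Delta)$, and $k,\chi$ witness bounded arity. The assumption on $K_3$ is used through the following result.

\begin{theorem}[from~\cite{BOP}]\label{thm:bop}
Let $\Theta$ be an $\omega$-categorical model-complete core and $c$ a finite tuple. Suppose that $\xi$ is an arity-preserving map from $\Pol(\Theta,c)$ to the clone of projections which commutes with permuting, identifying and adding variables. If there is a finite set $S\subseteq\Theta$ such that $\xi(h)$ depends only on the restriction of $h$ to $S$, then $\Theta$ pp-constructs $K_3$.
\end{theorem}

\subsection{Algebras of cosets}
Call a subgroup of $G$ \emph{good} iff it is generated by a non-empty family of stabilizers $G_a$ of finite tuples. For an open subgroup $V$, let $V^\circ$ be the subgroup generated by all $G_a$ contained in $V$. It is the largest good subgroup of $V$. Being open and normal in $V$, it has finite index in $V$.

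For an $n$-ary polymorphism $f$ and $g=(g_1,\dots,g_n)\in G^n$, let $f\langle g\rangle$ be the endomorphism $x\mapsto f(g_1x,\dots,g_nx)$.

\begin{lemma}\label{lem:cosets}
Let $V$ be good. Then $\Pol(\Delta)$ acts on $G/V$ by
\[
f(g_1V,\dots,g_nV):=g'V,
\]
where $g'\in G$ agrees with $f\langle g\rangle$ on some tuple $a$ with $G_a\leq V$. For good subgroups $V\leq W$, the natural map $G/V\To G/W$ is a homomorphism.
\end{lemma}
\begin{proof}
Such a $g'$ exists since $\Delta$ is a model-complete core. The coset $g'V$ does not depend on $a$ or $g'$, as one sees by concatenating two choices of $a$. If $\gamma\in G_a\leq V$, then replacing $g_i$ by $g_i\gamma$ does not change $f\langle g\rangle$ on $a$. These elements $\gamma$ generate $V$, so the action is well-defined. It respects composition, since $ga\mapsto gV$ presents $G/V$ as a homomorphic image of the orbit $Ga$ with the componentwise action. The last statement is clear.
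\end{proof}

For a good subgroup $U$, let $\CC_U$ be the clone of all polymorphisms $f$ with $f(U,\dots,U)=U$ in $G/U$. It contains $U$. If $f\in\CC_U$ and $g\in U^n$, then $f\langle g\rangle$ agrees with an element of $U$ on any given finite tuple. Hence $f\langle g\rangle$ acts on every smooth $U$-set: we put $f\langle g\rangle u:=g'u$, where $g'\in U$ agrees with $f\langle g\rangle$ on a tuple $a$ with $G_a\leq U_u$. On a module this action is additive. By Lemma~\ref{lem:cosets},
\begin{equation}\label{eq:cosets}
f\langle g\rangle u\text{ depends only on the cosets }g_i(U_u)^\circ.
\end{equation}

\subsection{Null sequences}
For the rest of this section fix a good subgroup $U$, a smooth $\mathbb ZU$-module $M$, and $u\in M$ with an infinite orbit. Put $V:=(U_u)^\circ$. For $n$-ary $f\in\CC_U$ define $\Phi_f\colon U^n\To M$ by $\Phi_f(g):=f\langle g\rangle u$. For $i\leq n$ and $\gamma\in U$, let $D_{i,\gamma}$ be the operator on functions $\Phi\colon U^n\To M$ given by
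\[
(D_{i,\gamma}\Phi)(g):=\Phi(g_1,\dots,g_i\gamma,\dots,g_n)-\Phi(g_1,\dots,g_n).
\]
Operators in different coordinates commute.

\begin{definition}
A sequence $(W_1,\dots,W_t)$ of subgroups of $U$ is \emph{null} iff
\[
D_{i_1,\gamma_1}\cdots D_{i_t,\gamma_t}\Phi_f=0
\]
for all $f\in\CC_U$, all distinct coordinates $i_1,\dots,i_t$ of $f$, and all $\gamma_j\in W_j$.
\end{definition}

A null sequence stays null if we permute it, extend it, or shrink its entries. By~\eqref{eq:cosets}, every sequence containing $V$ is null.

\begin{lemma}\label{lem:null}
\leavevmode
\begin{enumerate}
\item If $(W,\sigma)$ and $(W',\sigma)$ are null, then so is $(\langle W,W'\rangle,\sigma)$.
\item If $u=u_1+\dots+u_t$ in $M$ and $V_j:=(U_{u_j})^\circ$, then $(\langle V,V_1\rangle,\dots,\langle V,V_t\rangle)$ is null.
\end{enumerate}
\end{lemma}
\begin{proof}
For any function $\Phi$ and any $i$, the elements $\gamma$ with $D_{i,\gamma}\Phi=0$ form a subgroup. This proves~(1). In~(2) we have $\Phi_f(g)=\sum_j f\langle g\rangle u_j$. By~\eqref{eq:cosets}, the $j$-th summand is annihilated by $D_{i,\gamma}$ for all $i$ and all $\gamma\in V_j$. So $(V_1,\dots,V_t)$ is null, and we apply~(1) once in each position.
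\end{proof}

\subsection{The degree is unbounded}

\begin{proposition}\label{prop:degree}
Let $H$ be minimal among the good subgroups of $U$ which contain $V$ with infinite index. Then no sequence $(H,\dots,H)$ is null.
\end{proposition}
\begin{proof}
Suppose that the sequence of length $r\geq 1$ is null. By Lemma~\ref{lem:cosets}, the clone $\CC:=\CC_H$ is contained in $\CC_U$ and preserves the infinite set $Q:=H/V$. Define $v\colon Q\To M$ by $v(gV):=gu$. Each fibre of $v$ has at most $\nu:=[U_u:V]<\infty$ elements.

An \emph{$m$-cube} is a map $q\colon\{0,1\}^m\To Q$ of the form
\[
q(w)=f(a_1^{w_1},\dots,a_m^{w_m},b),
\]
where $f\in\CC$, all $a_i^0,a_i^1$ are in $Q$, and $b$ is a tuple over $Q$. Its \emph{derivative} is $\sum_w(-1)^{m-|w|}v(q(w))$, where $|w|$ is the number of ones in $w$. Our assumption implies that all cubes of dimension at least $r$ have derivative zero.

\medskip\noindent\emph{Step 1: cancellation.}
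Let $\theta$ be the equivalence relation on $Q$ generated by the pairs $(h(a,b'),h(a',b'))$, where $h\in\CC$, $a,a'\in Q$, and $b,b'$ are tuples over $Q$ with $h(a,b)=h(a',b)$. Thus, in any coordinate of any $h\in\CC$,
\begin{equation}\label{eq:tc}
h(a,b)=h(a',b)\quad\Longrightarrow\quad h(a,b')\mathrel\theta h(a',b').
\end{equation}
We claim that the classes of $\theta$ all have the same finite size $\kappa$.

Let $d$ be the largest dimension of a cube with non-zero derivative. Since $v$ is not constant, $1\leq d<r$. Take such a cube, given by $f\in\CC$. For $x\in Q$, let $\delta(x)$ be the derivative of the $(d-1)$-cube obtained by putting $x$ into its $d$-th coordinate. Then $\delta$ is not constant. If $\theta=Q^2$, then $\delta$ separates one of the generating pairs $(h(a,b'),h(a',b'))$. The function
\[
y\mapsto\delta(h(a',y))-\delta(h(a,y))
\]
then vanishes at $b$ but not at $b'$. So it takes different values at two tuples which differ in only one coordinate. Substituting $h$, on new variables, into the $d$-th coordinate of $f$ now gives a $(d+1)$-cube with non-zero derivative, a contradiction.

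So $\theta\neq Q^2$. As $H\subseteq\CC$, the relation $\theta$ is $H$-invariant, and hence is the kernel of $H/V\To H/K$ for a proper subgroup $K$ of $H$ containing $V$. By the minimality of $H$, the index $[K^\circ:V]$ is finite. So $\kappa=[K:V]$ is finite too.

\medskip\noindent\emph{Step 2: many wide coordinates.}
A \emph{line} of $f\in\CC$ in a given coordinate is a map $Q\To Q$ obtained by fixing all other coordinates. The coordinate is \emph{$N$-wide} iff one of its lines takes at least $N$ values. A line with $\kappa N$ values meets at least $N$ classes of $\theta$. Hence~\eqref{eq:tc} gives:
\begin{equation}\label{eq:wide}
\text{the lines in a $\kappa N$-wide coordinate are all injective on one common set of size $N$.}
\end{equation}

We claim that for all $m$ and $N$, some $f\in\CC$ has $m$ coordinates which are $N$-wide. For $m=1$ the identity will do. If the claim fails, let $m$ be largest such that it holds for all $N$. Fix $N\geq2$ such that no member of $\CC$ has $m+1$ coordinates which are $N$-wide. Take $f\in\CC$ whose first $m$ coordinates are $\kappa N^3$-wide. Choose a line $p$ in the $m$-th coordinate and a finite set $Z\subseteq Q$ with $|p(Z)|\geq\kappa N^3$, and fix $z_0\in Z$.

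Choose a tuple $a$ with $G_a\leq V$. Let $c$ be the concatenation of the tuples $ga$, with one representative $g$ for each coset in $Z$. Every $h\in\Pol(\Delta,c)$ satisfies $h(z,\dots,z)=z$ for all $z\in Z$, and therefore belongs to $\CC$. For such an $h$ and a set $A$ of its coordinates, let $h_A(z)$ be the value of $h$ at the tuple which is $z$ on $A$ and $z_0$ elsewhere. Call $A$ \emph{large} for $h$ iff $p\circ h_A$ takes at least $N$ values on $Z$.

Consider a partition of the coordinates of $h$ into three possibly empty parts $A_1,A_2,A_3$. We show that exactly one part is large. Let $h'(y_1,y_2,y_3)$ be obtained from $h$ by putting $y_j$ into the coordinates in $A_j$. Let $f'\in\CC$ be obtained by substituting $h'$, on new variables, into the $m$-th coordinate of $f$. By~\eqref{eq:wide}, the first $m-1$ coordinates of $f'$ are $N$-wide. If $A_j$ is large, then the coordinate $y_j$ of $f'$ is $N$-wide as well. By the choice of $N$, at most one part is large.

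Suppose that no part is large, and put $T:=p\circ h'$. Then the map
\[
z\mapsto\bigl(T(z,z_0,z_0),\,T(z_0,z,z_0),\,T(z_0,z_0,z)\bigr)
\]
takes fewer than $N^3$ values on $Z$. If $z,z'\in Z$ have the same image, then~\eqref{eq:tc} for $f'$ yields
\[
p(z)=T(z,z,z)\mathrel\theta T(z',z,z)\mathrel\theta T(z',z',z)\mathrel\theta T(z',z',z')=p(z').
\]
Hence $|p(Z)|<\kappa N^3$, a contradiction.

A family of sets which contains exactly one part of every partition into three parts is an ultrafilter. So there is a unique coordinate $i$ of $h$ such that the large sets are those containing $i$. Let $\xi(h)$ be the projection onto this coordinate. If $h''(x_1,\dots,x_l)=h(x_{\pi(1)},\dots,x_{\pi(n)})$, then $h''_A=h_{\pi^{-1}(A)}$, so $\xi$ commutes with such substitutions. Moreover, $\xi(h)$ depends only on the restriction of $h$ to the entries of $c$. By Theorem~\ref{thm:bop}, $\Delta$ pp-constructs $K_3$. This contradiction proves the claim.

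\medskip\noindent\emph{Step 3: injective cubes.}
For every $m$ there is an $m$-cube $q$ such that $v\circ q$ is injective. Indeed, let $N>\nu4^m$. By Step~2 and~\eqref{eq:wide}, there are $f\in\CC$ and $N$-element sets $S_1,\dots,S_m$ such that every line of $f$ in coordinate $i$ is injective on $S_i$. Fix the remaining coordinates arbitrarily, and choose all $a_i^0,a_i^1\in S_i$ uniformly and independently. Let $w\neq w'$, say $w_i=0$ and $w_i'=1$. Given all choices other than $a_i^1$, the element $q(w)$ is fixed and $q(w')$ is an injective function of $a_i^1$. So $v(q(w))=v(q(w'))$ has probability at most $\nu/N$, and a union bound gives the result.

\medskip\noindent\emph{Step 4: the contradiction.}
Let $s:=rk$ and $E:=\{0,1\}^s$, and let $\mathbf 1\in E$ be the word of ones. Let $\mathscr A$ be the finite set of functions $E\To\{0,1\}$ consisting of the zero function and the monomials $\varepsilon\mapsto\prod_{j\in J}\varepsilon_j$ with $|J|\leq k$. Let $\psi^*$ be the product of all $s$ variables. On any $k$ points of $E$, the function $\psi^*$ agrees with a member of $\mathscr A$: for each of these points other than $\mathbf 1$, put one of its zero coordinates into $J$.

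Let $m$ be large, and let $q$ be an $m$-cube as in Step~3. Fix a tuple $a$ with $G_a\leq V$. For each $w\in\{0,1\}^m$ choose $g_w\in H$ with $q(w)=g_wV$. A word $\phi=(\phi_1,\dots,\phi_m)$ of functions $E\To\{0,1\}$ defines a map $\phi\colon E\To\{0,1\}^m$. Let $t_\phi$ be the concatenation of the tuples $g_{\phi(\varepsilon)}a$ for $\varepsilon\in E$.

Colour each $\phi\in\mathscr A^m$ by the list of the values of $\chi$ on the $k$-subtuples of $t_\phi$. The number of colours does not depend on $m$. For $m$ large enough, the Hales--Jewett theorem~\cite{HJ} gives a word $\phi[*]$ over $\mathscr A\cup\{*\}$, containing $*$, such that all $\phi[\psi]$ with $\psi\in\mathscr A$ have the same colour. Each $k$-subtuple of $t_{\phi[\psi^*]}$ equals the corresponding subtuple of $t_{\phi[\psi]}$ for some $\psi\in\mathscr A$. So it has the same $\chi$-value as the corresponding subtuple of $t_{\phi[0]}$. By bounded arity, some $\alpha\in G$ sends $t_{\phi[0]}$ to $t_{\phi[\psi^*]}$.

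Write $w(\varepsilon):=\phi[0](\varepsilon)$ and $w':=\phi[\psi^*](\mathbf 1)$, so that $w'\neq w(\mathbf 1)$. For $\varepsilon\neq\mathbf 1$ the automorphism $\alpha$ fixes $g_{w(\varepsilon)}a$. Hence $\alpha\in H$, and $\alpha$ fixes the vectors $v(q(w(\varepsilon)))$ with $\varepsilon\neq\mathbf 1$. It sends $v(q(w(\mathbf 1)))$ to $v(q(w'))$, which is a different vector.

On the other hand, M\"obius inversion gives
\[
v(q(x))=\sum_{I\subseteq\{1,\dots,m\}}u_I\prod_{i\in I}x_i\qquad(x\in\{0,1\}^m),
\]
where $u_I$ is the derivative of an $|I|$-dimensional face of $q$. So $u_I=0$ for $|I|\geq r$. It follows that $v(q(w(\varepsilon)))$ is a sum of terms each depending on at most $(r-1)k<s$ coordinates of $\varepsilon$. Therefore
\[
\sum_{\varepsilon\in E}(-1)^{|\varepsilon|}\,v(q(w(\varepsilon)))=0.
\]
But $\alpha$ moves exactly one term of this sum, which is impossible.
\end{proof}

\subsection{Supports}

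\begin{theorem}\label{thm:support}
Let $U$ be good, let $M$ be a smooth $\mathbb ZU$-module, and let $u\in M$ have an infinite orbit. Then there is a good subgroup $W$ of infinite index in $U$ with the following property: whenever $u=u_1+\dots+u_t$ in $M$, we have $(U_{u_j})^\circ\leq W$ for some $j$.
\end{theorem}
\begin{proof}
Let $\mathscr L$ be the finite set of good subgroups between $V$ and $U$. It is closed under joins. As $[U:V]$ is infinite, there is an $H\in\mathscr L$ as in Proposition~\ref{prop:degree}. Call $\Sigma\subseteq\mathscr L$ \emph{null} iff some sequence with entries in $\Sigma$ is null. By the proposition, $\{H\}$ is not null. Let $\Sigma$ be a maximal subset of $\mathscr L$ which contains $H$ and is not null. Then $V\notin\Sigma$.

We show that $\mathscr L\setminus\Sigma$ is closed under joins. Let $W_1,W_2\in\mathscr L\setminus\Sigma$. By maximality there are $r\geq1$ and a sequence $\sigma$ over $\Sigma$ which becomes null when we append either $r$ copies of $W_1$ or $r$ copies of $W_2$. So $\sigma$ becomes null when we append any $2r$ entries from $\{W_1,W_2\}$. Applying Lemma~\ref{lem:null}(1) in each of these positions, we see that it becomes null when we append $2r$ copies of $\langle W_1,W_2\rangle$. Hence $\langle W_1,W_2\rangle\notin\Sigma$.

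Thus $\mathscr L\setminus\Sigma$ has a largest element $W$. The set $\Sigma\cup\{W\}$ is null and $\Sigma$ is not, so $H\not\leq W$. If $[U:W]$ were finite, then $(H\cap W)^\circ$ would be a proper good subgroup of finite index in $H$ containing $V$, contrary to the minimality of $H$. So $[U:W]$ is infinite. Finally, if $u=u_1+\dots+u_t$, then by Lemma~\ref{lem:null}(2) one of the groups $\langle V,(U_{u_j})^\circ\rangle$ lies outside $\Sigma$, and hence is contained in $W$.
\end{proof}

\section{Permutation Modules}\label{sect:modules}

Fix a commutative noetherian ring $R$. For an open subgroup $U$, a \emph{$U$-module} is a smooth $RU$-module. A \emph{permutation module} is one of the form $R[X]$, where $X$ is a smooth $U$-set with finitely many orbits. A module is \emph{small} iff it is finitely generated over $R$. For an open $W\leq U$ and a $W$-module $S$ we write $\Ind_W^US:=RU\otimes_{RW}S$.

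\subsection{Fibres}
Let $U$ be good, and let $X$ be a $U$-set with finitely many orbits in which all stabilizers are good. For a good subgroup $W\leq U$ put
\[
X_W:=\{x\in X\mid U_x\leq W\}.
\]
This is a union of finitely many $W$-orbits. For $z\in R[X]$, let $z_W\in R[X_W]$ be obtained by deleting all terms outside $X_W$. The \emph{fibre} of a submodule $N\subseteq R[X]$ at $W$ is the $W$-module $N_W:=\{z_W\mid z\in N\}$.

\begin{lemma}\label{lem:fibres}
Let $N\subseteq N'$ be submodules of $R[X]$ with $N_W=N'_W$ for all good subgroups $W$ of infinite index in $U$. Then all orbits of $U$ on $N'/N$ are finite.
\end{lemma}
\begin{proof}
Suppose that $z\in N'$ and that $u:=z+N$ has an infinite orbit. Let $W$ be given by Theorem~\ref{thm:support} for the module $R[X]/N$. After subtracting an element of $N$ we may assume that $z_W=0$. Then $u$ is a sum of elements $\lambda x+N$ with $x\notin X_W$. Each of them is fixed by a good subgroup $U_x$ which is not contained in $W$. This contradicts the choice of $W$.
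\end{proof}

The lemma leaves room for infinitely many trivial composition factors. To exclude them, we prove by induction something stronger than finite generation.

\subsection{Finite resolutions}
A $U$-module is $\FP_0$ iff it is finitely generated, that is, a quotient of a permutation module. It is $\FP_{n+1}$ iff it is a quotient of a permutation module by an $\FP_n$ submodule. It is $\FP_\infty$ iff it is $\FP_n$ for all $n$. A module with a resolution by permutation modules is $\FP_\infty$.

\begin{lemma}\label{lem:fp}
\leavevmode
\begin{enumerate}
\item If $W\leq U$ is open and $S$ is a small $W$-module, then $\Ind_W^US$ is $\FP_\infty$.
\item If two terms of an exact sequence $0\To A\To B\To C\To0$ of $U$-modules are $\FP_\infty$, then so is the third.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The kernel $K$ of the action of $W$ on $S$ is open, so $W/K$ is finite. Take a resolution of $S$ by finitely generated free modules over the noetherian ring $R[W/K]$, and induce it to $U$.

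(2) We begin with a substitute for projectivity. Let $E\To R[X]$ be a surjection onto a permutation module. For each orbit of $X$ choose a point $x$ and a preimage $e\in E$, and let $Y$ be the disjoint union of the sets $U/(U_x\cap U_e)$. Then the surjection $R[Y]\To R[X]$ factors through $E$. Its kernel is $\FP_\infty$, because the complex
\[
\cdots\To R[Y\times_XY\times_XY]\To R[Y\times_XY]\To R[Y]\To R[X]\To0,
\]
with the usual alternating differentials, is exact and consists of permutation modules.

We now prove the following statements by induction on $n$, for all exact sequences as in the lemma.
\begin{itemize}
\item[$(a_n)$] If $A$ and $C$ are $\FP_n$, then so is $B$.
\item[$(b_n)$] If $C$ is $\FP_{n+1}$, then there is a surjection $P\To C$ from a permutation module which lifts to $B$ and whose kernel $K$ is $\FP_n$.
\end{itemize}
Statement $(a_0)$ is clear. Assume $(a_n)$, and let $P_0\To C$ be a surjection from a permutation module with $\FP_n$ kernel. Apply the previous paragraph to $B\times_CP_0\To P_0$. We obtain $P\To P_0$ such that the composite $P\To C$ lifts to $B$, and its kernel is $\FP_n$ by $(a_n)$. This is $(b_n)$. If moreover $A=P'/K'$ with $P'$ a permutation module and $K'$ being $\FP_n$, then $P'\oplus P$ maps onto $B$, and the kernel is an extension of $K$ by $K'$. This gives $(a_{n+1})$.

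In particular, $B$ is $\FP_\infty$ if $A$ and $C$ are. Next, if $B$ is $\FP_{n+1}$ and $A$ is $\FP_n$, then $C$ is $\FP_{n+1}$: write $B=P'/K'$ as above and apply $(a_n)$ to the preimage of $A$ in $P'$. Finally, let $B$ and $C$ be $\FP_\infty$. For $n\geq1$, statement $(b_n)$ gives an exact sequence $0\To K\To A\oplus P\To B\To0$. So $A\oplus P$ is $\FP_n$, and hence so is $A=(A\oplus P)/P$.
\end{proof}

Call a module \emph{tame} iff all its submodules are $\FP_\infty$. Tame modules are noetherian. By Lemma~\ref{lem:fp}(2), they are closed under submodules, quotients and finite direct sums.

\subsection{Height}
For open subgroups $V\leq U$, let $\rho(V,U)$ be the supremum of the lengths $t$ of chains of open subgroups $W_0\leq W_1\leq\dots\leq W_t\leq U$ in which $W_0$ is a subgroup of finite index of $V$ and all indices $[W_{i+1}:W_i]$ are infinite.

\begin{lemma}\label{lem:height}
The number $\rho(V,U)$ is finite. Moreover, for open subgroups $V\leq W\leq U$:
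\begin{enumerate}
\item if $[U:W]$ is infinite, then $\rho(V,W)<\rho(V,U)$;
\item if $[W:V]$ is infinite and $W'$ is open of finite index in $W$, then $\rho(W',U)<\rho(V,U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a chain, let $\Omega_j$ be the $V$-orbit of the coset $W_j$ in $U/W_j$. It is finite. We claim that for $j<i$ each point $gW_j\in\Omega_j$, where $g\in V$, has an infinite $W_i$-orbit. Write $A\lesssim B$ iff $[A:A\cap B]$ is finite; this relation is transitive. If the claim fails, then $W_i\lesssim gW_jg^{-1}\leq gW_ig^{-1}$. Choose $n\geq1$ with $g^n\in W_0$. Conjugating repeatedly gives
\[
gW_ig^{-1}\lesssim g^nW_ig^{-n}=W_i\lesssim gW_jg^{-1},
\]
although $[W_i:W_j]$ is infinite. This proves the claim.

By Neumann's lemma there is $g_i\in W_i$ with $g_i\Omega_j\cap\Omega_j=\emptyset$ for all $j<i$. For $j\geq i$ this intersection contains $W_j$. Whether $g\Omega_j$ meets $\Omega_j$ depends only on $VgV$, so $g_0,\dots,g_t$ lie in different double cosets. This bounds $t$.

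For~(1), append $U$ to a longest chain for $\rho(V,W)$. For~(2), put $W_0\cap V$ in front of a longest chain for $\rho(W',U)$.
\end{proof}

\subsection{The induction}

\begin{proposition}\label{prop:tame}
Let $V\leq U$ be good. Then the $U$-module $R[U/V]$ is tame. If $R$ is a field, then it has finite length.
\end{proposition}
\begin{proof}
We use induction on $\rho:=\rho(V,U)$, over all pairs of good subgroups. Put $X:=U/V$, and note that $\rho(U_x,U)=\rho$ for all $x\in X$. Let $\mathscr W$ be the set of good subgroups $W$ of infinite index in $U$ with $X_W\neq\emptyset$. Each of them is conjugate to a supergroup of $V$, so they form finitely many conjugacy classes in $U$. By Lemma~\ref{lem:height}(1) and induction, for $W\in\mathscr W$ the $W$-module $R[X_W]$ is noetherian, and it has finite length if $R$ is a field.

Let $N$ be a submodule of $R[X]$. We first find an $\FP_\infty$ module containing $N$, and then descend from it to $N$.

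Call $x,y\in X$ equivalent iff $U_x\cap U_y$ has finite index in both $U_x$ and $U_y$. The class of $x$ is a union of finite $U_x$-orbits, and hence is finite. Let $N^+$ be the direct sum, over all classes $B$, of the projections of $N$ to $R[B]$. Then $N\subseteq N^+$. The module $N^+$ is induced from a small module over the setwise stabilizer of a class, so it is $\FP_\infty$. Moreover,
\begin{equation}\label{eq:top}
N^+_W=N_W\quad\text{if $W$ is good and $[W:U_x]$ is finite for some $x\in X_W$.}
\end{equation}
Indeed, in this case $[W:U_y]$ is finite for every $y\in X_W$, since otherwise Lemma~\ref{lem:height}(2) would give $\rho(U_x,U)<\rho(U_y,U)$. So $X_W$ lies within one class, and~\eqref{eq:top} follows.

Now let $N'$ be an $\FP_\infty$ module with $N\subseteq N'\subseteq N^+$, and suppose that $N'_W\neq N_W$ for some $W\in\mathscr W$. Choose such a $W$ with $\rho(W,U)$ maximal, and put $S:=N'_W/N_W$. By Lemma~\ref{lem:height}(2), $N$ and $N'$ have the same fibre at every good subgroup of infinite index in $W$. Lemma~\ref{lem:fibres}, applied to the group $W$ and the set $X_W$, shows that all orbits of $W$ on $S$ are finite. Since $R[X_W]$ is noetherian, $S$ is finitely generated. Hence $S$ is small.

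Let $K$ be a good subgroup of finite index in $W$ which acts trivially on $S$. By~\eqref{eq:top}, the index $[W:U_x]$ is infinite for $x\in X_W$, so $\rho(K,U)<\rho$ by Lemma~\ref{lem:height}(2). The module $\Ind_W^US$ is a quotient of a finite direct sum of copies of $R[U/K]$, and so it is tame by induction. Consider the homomorphism of $U$-modules
\[
N'\To\Ind_W^US,\qquad z\mapsto\sum_{gW\in U/W}g\otimes\bigl((g^{-1}z)_W+N_W\bigr).
\]
The sum is finite: $g^{-1}x\in X_W$ means that $U_x$ fixes $gW$, and $U_x$ has finitely many fixed points on $U/W$. The image of the homomorphism is $\FP_\infty$, so its kernel $N''$ is $\FP_\infty$ as well. We have $N\subseteq N''\subseteq N'$ and $N''_W=N_W$. Thus the fibres of $N''$ and $N$ differ on fewer conjugacy classes in $\mathscr W$ than those of $N'$ and $N$.

Starting from $N^+$, after finitely many such steps we reach an $\FP_\infty$ module $N'\supseteq N$ with $N'_W=N_W$ for all $W\in\mathscr W$. The quotient $N'/N$ is finitely generated, and its orbits are finite by Lemma~\ref{lem:fibres}. So it is small, and hence $\FP_\infty$. By Lemma~\ref{lem:fp}(2), $N$ is $\FP_\infty$. This shows that $R[X]$ is tame.

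It remains to prove the descending chain condition when $R$ is a field. Let $N^0\supseteq N^1\supseteq\cdots$ be submodules of $R[X]$. For each $W\in\mathscr W$ the fibres $N^i_W$ are eventually constant. As there are finitely many conjugacy classes, we may assume that all of them are constant from the start. Let $z_1,\dots,z_t$ generate $N^0$. By Lemma~\ref{lem:fibres}, the stabilizer of $z_j+N^i$ has finite index in $U$. It is one of the finitely many supergroups of $U_{z_j}$, so this index is bounded independently of $i$. Hence the dimension of $N^0/N^i$ is bounded, and the chain stabilizes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
A finitely generated $U$-module is finitely generated over $U^\circ$. So it is a quotient of a finite direct sum of modules $R[U^\circ/V]$ with $V$ good. Now apply Proposition~\ref{prop:tame}.
\end{proof}

\section{Constraint Satisfaction Problems and Linear Systems}\label{sect:csp}

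\begin{lemma}\label{lem:core}
The model-complete core $\Delta$ of a first-order reduct $\Gamma$ of a finitely homogeneous structure has bounded arity.
\end{lemma}
\begin{proof}
Let $k\geq2$ bound the arities of the relations of the homogeneous structure, and let $e\colon\Delta\To\Gamma$ and $h\colon\Gamma\To\Delta$ be homomorphisms. For $x\in\Delta^k$, let $\chi(x)$ be the orbit of $e(x)$ in the homogeneous structure. If the corresponding $k$-subtuples of $a$ and $b$ have the same $\chi$-values, then homogeneity gives $\alpha\in\Aut(\Gamma)$ with $\alpha e(a)=e(b)$. Thus $h\alpha e(a)=he(b)$. Both $h\alpha e$ and $he$ are endomorphisms of $\Delta$, so they preserve the orbits of $\Aut(\Delta)$. Hence $a$ and $b$ lie in the same orbit.
\end{proof}

If $\Delta$ pp-constructs $K_3$, then so does $\Gamma$, because pp-constructions compose~\cite{BOP}. Theorem~\ref{thm:main} therefore follows from Lemma~\ref{lem:core} and Theorem~\ref{thm:basis}. Its conclusion passes to interpretations, which gives the following hardness criterion. Note that the interpretation in it need not be primitive positive.

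\begin{corollary}\label{cor:hard}
Let $\Gamma,\Delta$ be as in Theorem~\ref{thm:main}, and let $\Theta$ have a first-order interpretation with parameters in $\Delta$. If $F[\Theta^n]$ has infinite length for some field $F$ and some $n$, then $\Gamma$ pp-constructs $K_3$. In particular, if $\Gamma$ has finite signature, then $\Csp(\Gamma)$ is NP-hard.
\end{corollary}
\begin{proof}
The stabilizer $U$ of the parameters acts on $\Theta$ by automorphisms, smoothly and with finitely many orbits. So $F[\Theta^n]$ is a finitely generated $U$-module, and all its $\Aut(\Theta)$-submodules are $U$-submodules. Apply Theorem~\ref{thm:basis}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Put $G:=\Aut(\Delta)$.

(1) Identify the equation $\sum\lambda_i\varphi(x_i)=\mu$ with the element $\sum\lambda_ix_i-\mu\cdot1$ of $F[\Delta^n]\oplus F$. An invariant system spans a submodule, which determines its solution set. By Theorem~\ref{thm:basis}, this submodule is generated by finitely many of the equations.

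It remains to see that a finitely generated $G$-module $M$ over $F$ has finitely many submodules. For each open subgroup $V$, the module $M$ is noetherian over $V$, so it has only finitely many $V$-fixed vectors. Hence there are finitely many homomorphisms from any finitely generated module to $M$. As $M$ has finitely many composition factors, it has finitely many simple submodules. Every non-zero submodule contains one of them, and we conclude by induction on the length.

(2) Choose one system for each of the finitely many non-empty solution sets. Place them on disjoint copies of $\Delta^n$, and let $X$ be the union of these copies. Let $M$ be the quotient of $F[X]\oplus F$ by the span of all the equations. The simultaneous solutions are the linear functionals $\varphi$ on $M$ with $\varphi(1)=1$. They form a non-empty compact metrizable space. By the theorem of Ryll-Nardzewski, it suffices to find one whose stabilizer in $G$ is oligomorphic.

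For finite $A\subseteq\Delta$, let $M_A$ be the set of vectors with a finite orbit under the pointwise stabilizer $G_A$. By Theorem~\ref{thm:basis}, it is a finitely generated $G_A$-module, and hence finite. We claim that there is a solution $\varphi$ with the following property:
\begin{itemize}
\item[$(*)$] whenever $A\subseteq B$ are finite and $\psi$ is a functional on $M_B$ which agrees with $\varphi$ on $M_A$, there is $h\in G_A$ such that $\varphi\circ h=\psi$ on $M_B$.
\end{itemize}
For fixed $A,B,\psi$ this is an open condition on $\varphi$. To see that it is dense, let $\varphi_0$ be a solution agreeing with $\psi$ on $M_A$, and let $L\supseteq M_A$ be a finite subspace of $M$. The pointwise stabilizer of $M_A$ in $G_A$ has only infinite orbits on $M\setminus M_A$. By Neumann's lemma it contains an $h$ with $hM_B\cap L=M_A$. So some functional agrees with $\varphi_0$ on $L$ and with $\psi\circ h^{-1}$ on $hM_B$. It is a solution, since $1\in M_A$. The claim now follows from Baire's theorem.

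Fix such a $\varphi$, and say that $g\in G$ \emph{respects} $A$ iff $\varphi\circ g=\varphi$ on $M_A$. In that case $g^{-1}$ respects $gA$. Moreover, for finite $B\supseteq A$ we can apply $(*)$ to $gA\subseteq gB$ and the functional $\varphi\circ g^{-1}$ on $M_{gB}$. We obtain an $h$ such that $hg$ respects $B$ and agrees with $g$ on $A$. By back-and-forth, $g$ agrees on $A$ with an automorphism which fixes $\varphi$.

Finally, let $a$ be a tuple with set of entries $A$. If $g,g'\in G$ satisfy $\varphi\circ g=\varphi\circ g'$ on $M_A$, then $g'g^{-1}$ respects $gA$. So $ga$ and $g'a$ lie in the same orbit of the stabilizer of $\varphi$. There are finitely many functionals on $M_A$, and hence this stabilizer is oligomorphic.
\end{proof}

\section{Examples}\label{sect:examples}

\subsection*{Example 1}
The finitely homogeneous structure $\mathbf W$ of~\cite{CFKP} has, for every $n\geq1$, an invariant family of finite subsets, the blocks of length $n$. By the Separation Lemma of that paper, for each $n$ there is a function from $\mathbf W$ to $\mathbb F_2$ which sums to $1$ on some block of length $n$ and to $0$ on all blocks of other lengths. So the blocks of length at most $n$ span a strictly ascending chain of submodules of $\mathbb F_2[\mathbf W]$. By Corollary~\ref{cor:hard}, every template in the scope of the dichotomy conjecture whose core interprets $\mathbf W$ has an NP-complete CSP, and is classified as hard by the conjecture.

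\subsection*{Example 2}
The order of the rationals, the random graph with its edge and non-edge relations, and the homogeneous binary branching $C$-relation are finitely homogeneous model-complete cores which do not pp-construct $K_3$ (see~\cite{Book,BJP}, together with~\cite{BKOPP}). Hence all structures interpretable in one of them have permutation modules of finite length over every field. In particular this holds for everything interpretable in the binary branching tree, whereas by Example~1 it fails for two trees with suitably related levels.

\subsection*{Example 3}
Unless $\mathrm P=\mathrm{NP}$, bounded arity cannot be omitted from Theorem~\ref{thm:basis}. Let $\Delta$ be the countably infinite vector space over $\mathbb F_2$, with the relations $x+y=z$ and $x\neq y$. It is an $\omega$-categorical model-complete core, and Gaussian elimination solves $\Csp(\Delta)$ in polynomial time. The affine subspaces of dimension $n$ span a submodule $N_n$ of $\mathbb F_2[\Delta]$, and $N_{n+1}\subseteq N_n$. A product of $n$ independent linear forms defines a functional which vanishes on $N_{n+1}$ but not on $N_n$. So $\mathbb F_2[\Delta]$ has infinite length. The only part of our proof which uses bounded arity is Step~4 of Proposition~\ref{prop:degree}.

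\section{Discussion}\label{sect:discussion}
The two alternatives in Theorem~\ref{thm:main} are not exclusive, as $K_3$ itself shows. The theorem is a necessary condition for tractability. It shows that the border drawn by the dichotomy conjecture, which is defined through polymorphisms of all arities, has strong consequences for the automorphism group alone.

The natural next question is whether linearity can be removed from Corollary~\ref{cor:linear}. Does every model-complete core of bounded arity which does not pp-construct $K_3$ have an $\omega$-categorical Ramsey expansion? A positive answer would make canonical functions available for all the templates for which an algorithm is still missing. Our proof uses the addition of the module throughout, and we do not know how to replace it for arbitrary colourings.

Finally, the height in our induction is bounded by a number of orbits, but the ranks of the small modules which occur in it are not controlled. We therefore obtain no explicit bound on the length of $F[\Delta^n]$. It would be interesting to know whether such a bound can be given in terms of $n$ and the language of the homogeneous structure.

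\end{document}
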